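\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{a4}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\kn}{$K3^{[n]}$}
\newcommand{\cxi}{\mathcal{C}_X^i}
\newcommand{\sik}{\widetilde{\mathcal{K}}_X^i}
\newcommand{\sxi}{\mathcal{S}_X^i}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dd}{\delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
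\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title[Symplectic topology of non-symplectic involutions]{Symplectic topology of non-symplectic involutions of $K3^{[n]}$-type manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-symplectic involution of a manifold of \kn-type preserves a K\"ahler form, and so defines a deformation class of real symplectic manifolds with involution. We show that the cohomology classes of the symplectic forms in this class fill out exactly the stable invariant K\"ahler cone. It follows that symplectic and holomorphic deformation equivalence of such involutions agree, up to complex conjugation. Both results hold for every $n\geq2$. We exclude only the involutions which have invariant lattice of rank $11$ and act trivially on the discriminant group.
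\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Nikulin \cite{nikulin}, a non-symplectic involution of a K3 surface is determined up to deformation by its invariant lattice. In particular, its deformation type can be read off from the underlying topology. This property is known as quasi-simplicity. Degtyarev, Itenberg and Kharlamov studied it for finite group actions on K3 surfaces \cite{dik1}, and they proved a finiteness theorem for real structures on irreducible symplectic manifolds of any dimension \cite{dik2}.

Non-symplectic involutions $i:X\to X$ in higher dimension have been investigated by Beauville \cite{beauville}, Ohashi--Wandel \cite{ow}, Flapan--Macr\`i--O'Grady--Sacc\`a \cite{fmos}, and others. For manifolds of \kn-type, their deformation types were classified by Joumaah \cite{joumaah}. The action on cohomology is no longer sufficient. The invariant wall divisors cut the invariant positive cone into chambers, and one also needs the chamber $\sik$ which contains the invariant K\"ahler classes. It is called the stable invariant K\"ahler cone. This cone is defined in terms of the complex structure, and the classification leaves open whether any weaker structure remembers it.

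The natural candidate is the real symplectic structure given by an invariant K\"ahler form. In the absence of an involution, this structure does not see any wall: every class of positive square is represented by a deformation of the K\"ahler form \cite{avteich}, and the Gromov--Witten invariants in non-zero degree vanish.

\smallskip

We will show that the situation is reversed in the presence of the involution. Call $(X,i)$ \emph{exceptional} if its invariant lattice has rank $11$ and $i$ acts trivially on the discriminant group of $H^2(X,\Z)$. For non-exceptional pairs of \kn-type, $n\geq2$, we prove the following.
\begin{enumerate}
\item A cohomology class is represented by a symplectic form which can be joined to an invariant K\"ahler form through invariant symplectic forms if and only if it belongs to $\sik$ (Theorem \ref{thm:cone}).
\item Two pairs are deformation equivalent up to complex conjugation if and only if they are deformation equivalent as real symplectic manifolds with involution, up to the sign of the symplectic form (Theorem \ref{thm:def}).
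\end{enumerate}
No integrability is assumed along the paths of symplectic forms. Thus Joumaah's list of deformation types is also the classification of these pairs in the symplectic category. We do not obtain a classification up to equivariant diffeomorphism, and we do not treat the exceptional pairs. The latter include the natural involutions induced by Enriques involutions.

The proof detects each wall of $\sik$ by a Gromov--Witten invariant. This strategy goes back to the work of Ruan \cite{ruanrays} and Wilson \cite{wilson} on threefolds. In our case the invariants are those of the orbifold $X/i$ and of the fixed locus. In Section \ref{sec:curves} we show that the rational curves of an indecomposable class on which $i$ acts non-trivially always form a space of the expected dimension, so that their count is positive. This holds for irreducible symplectic manifolds of any deformation type. It remains to find suitable curves on every wall. In Section \ref{sec:moduli} we deform $(X,i)$ to a moduli space of stable objects on a K3 surface, and in Section \ref{sec:walls} we construct the curves using the wall-crossing theory of Bayer and Macr\`i \cite{bm1,bm2}. The main results are deduced in Section \ref{sec:def}.

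\section{Non-symplectic involutions}

A \emph{pair} $(X,i)$ consists of an irreducible symplectic manifold $X$ of dimension $2n\geq4$ and a holomorphic involution $i$ with $i^*\eta=-\eta$, where $\eta$ is the holomorphic symplectic form. Then $X$ is projective, and the fixed locus $F\subset X$ is a Lagrangian submanifold, possibly empty or disconnected \cite{beauville}. We write $(\cdot,\cdot)$ for the Beauville--Bogomolov form and $x^2=(x,x)$. The invariant lattice
\[M:=H^2(X,\Z)^i\subset\NS(X)\]
has signature $(1,r-1)$, where $r$ is its rank. We denote by $M^\perp$ its orthogonal complement in $H^2(X,\Z)$. Except in Section \ref{sec:curves}, we assume that $X$ is of \kn-type.

\subsection{The Mukai lattice}
Let $\Lambda$ be the even unimodular lattice of signature $(4,20)$. Recall that $\operatorname{Re}\eta$, $\operatorname{Im}\eta$ and a K\"ahler class orient the positive three-dimensional subspaces of $H^2(X,\R)$.

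\begin{thm}[Markman] \label{thm:markman}
There is a natural $O(\Lambda)$-orbit of primitive embeddings $H^2(X,\Z)\subset\Lambda$. An isometry $H^2(X_1,\Z)\to H^2(X_2,\Z)$ is a parallel transport operator if and only if it respects these orbits and the orientations.
\end{thm}
\begin{proof}
\cite[Cor. 9.5 and Thm. 9.8]{survey}
\end{proof}

We fix such an embedding and write $H^2(X,\Z)=v^\perp$, where $v$ is primitive of square $d:=2n-2$. We extend the Hodge structure to $\Lambda$ by letting $v$ be of type $(1,1)$, and we denote by $N\subset\Lambda$ the sublattice of classes of type $(1,1)$. The monodromy operator $i^*$ acts on the discriminant group by a sign $\varepsilon$; for $n=2$ we put $\varepsilon=1$. Hence $i^*$ extends to a Hodge isometry
\[g:\Lambda\to\Lambda,\qquad g(v)=\varepsilon v.\]

\begin{dfn}
The pair $(X,i)$ is \emph{exceptional} if $\varepsilon=1$ and $r=11$.
\end{dfn}

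A primitive class $\dd\in\NS(X)$ with $\dd^2<0$ is a \emph{wall divisor} if the lattice $N\cap(\Q v+\Q\dd)$ contains a class $a\neq0$ with
\begin{equation} \label{eq:wall}
a^2\geq-2,\qquad 0\leq(a,v)\leq d/2.
\end{equation}

\begin{thm} \label{thm:kahler}
The hyperplanes orthogonal to wall divisors are locally finite in the positive cone of $X$, and the K\"ahler cone is a connected component of their complement.
\end{thm}
\begin{proof}
\cite[Thm. 12.1]{bm2}, \cite{bht}, \cite{mongardi}
\end{proof}

\subsection{Deformation types}
Let $\cxi$ be the intersection of the positive cone with $M_\R$. The \emph{stable invariant K\"ahler cone} $\sik$ is the connected component of
\[\cxi\setminus\bigcup_{\dd}\dd^\perp\]
which contains the invariant K\"ahler classes, where $\dd$ runs over the wall divisors in $M$.

\begin{thm}[Joumaah] \label{thm:joumaah}
The cone $\sik$ is preserved by parallel transport in families of pairs. Two pairs are deformation equivalent if and only if there is a parallel transport operator which commutes with the involutions and identifies the stable invariant K\"ahler cones.
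\end{thm}
\begin{proof}
\cite[Prop. 9.3 and its proof, Thm. 9.10]{joumaah}
\end{proof}

We will work with the following members of a deformation class.

\begin{dfn}
A pair $(X,i)$ is \emph{suitable} if $X$ has Picard number $21$ and every non-zero class in $\NS(X)\cap M^\perp$ has square less than $-4d^2(d+2)$.
\end{dfn}

\begin{lem} \label{lem:suitable}
Every pair is deformation equivalent to a suitable pair. For a suitable pair the following holds.
\begin{enumerate}
\item Let $u\in N$ satisfy $u^2\geq-2$ and $|(u,v)|\leq d$. If $u$ is orthogonal to a class in $\cxi$, then $u\in\Q v+M_\Q$.
\item Every class in $\sik$ is K\"ahler.
\end{enumerate}
\end{lem}
\begin{proof}
The period map identifies $\Def(X,i)$ with an open subset of the period domain of $M^\perp$. The hyperplanes orthogonal to classes in $M^\perp$ of bounded negative square are locally finite in this domain. The periods given by rational positive planes are dense, and they have Picard number $21$. This proves the first claim. If the domain has dimension zero, then $\NS(X)\cap M^\perp=0$ and the pair is already suitable.

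For (i), write $u=xv+u_++u_-$ with $u_+\in M_\Q$ and $u_-\in M^\perp_\Q$. We have $|x|\leq1$ and $u_+^2\leq0$, hence $u_-^2\geq-d-2$. The class
\[2d\,u_-=(1-i^*)\bigl(du-(u,v)v\bigr)\]
belongs to $\NS(X)\cap M^\perp$, and therefore vanishes. By (i) and \eqref{eq:wall}, every wall divisor whose hyperplane meets $\cxi$ is invariant. Now (ii) follows from Theorem \ref{thm:kahler}.
\end{proof}

\section{Invariant symplectic cone}

From now on, a symplectic form $\omega$ is a real symplectic form on the smooth manifold $X$. Two $i$-invariant symplectic forms are \emph{deformation equivalent} if they are joined by a smooth path of $i$-invariant symplectic forms. By convexity, all invariant K\"ahler forms are deformation equivalent.

\begin{dfn}
The \emph{invariant symplectic cone} $\sxi\subset M_\R$ is the set of classes of invariant symplectic forms which are deformation equivalent to an invariant K\"ahler form.
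\end{dfn}

\begin{lem} \label{lem:easy}
The cone $\sxi$ is preserved by parallel transport in families of pairs, and
\[\sik\subset\sxi\subset\cxi.\]
\end{lem}
\begin{proof}
A family of pairs is locally trivial as a family of smooth manifolds with involution. Locally on the base it carries a smooth family of K\"ahler forms, which can be made invariant by averaging. This shows the first claim. Together with Theorem \ref{thm:joumaah} and Lemma \ref{lem:suitable}, it gives the first inclusion. By the Fujiki relation, the class of a symplectic form has non-zero square. Since $\sxi$ is connected, the second inclusion follows.
\end{proof}

\section{Invariant rational curves} \label{sec:curves}

In this section $X$ may have any deformation type. We fix an ample class $h$ and a non-zero class $\ell\in H_2(X,\Z)$ which is \emph{indecomposable}, that is, not the sum of the classes of two non-zero effective curves. Every map $f:\Pb^1\to X$ of class $\ell$ is then birational onto its image.

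\begin{lem} \label{lem:bb}
Let $a\neq b$ be points of $\Pb^1$ and $x,y\in X$. The maps $f$ of class $\ell$ with $f(a)=x$ and $f(b)=y$ form finitely many orbits under the automorphisms of $\Pb^1$ fixing $a$ and $b$.
\end{lem}
\begin{proof}
This is Mori's bend-and-break lemma \cite[Prop. 3.2]{debarre}.
\end{proof}

\begin{dfn}
A map $f:\Pb^1\to X$ is \emph{twisted} if $f(-z)=i(f(z))$. We denote by $\calN$ the space of twisted maps of class $\ell$ modulo the rescalings $z\mapsto cz$.
\end{dfn}

The next result is an equivariant counterpart of the dimension count for minimal rational curves in \cite{avrational}.

\begin{prop} \label{prop:dim}
Every irreducible component of $\calN$ has dimension $n-1$, and the corresponding curves sweep out a Lagrangian subvariety of $X$.
\end{prop}
\begin{proof}
Near $f$, the space of twisted maps is the zero locus of a holomorphic map germ
\begin{equation} \label{eq:kuranishi}
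H^0(\Pb^1,f^*T_X)^+\longrightarrow H^1(\Pb^1,f^*T_X)^+
\end{equation}
between the invariant subspaces. We have $\chi(f^*T_X)=2n$. The differential of $i$ has trace zero at $f(0)$ and $f(\infty)$, since $F$ is Lagrangian. By the holomorphic Lefschetz formula, the dimensions in \eqref{eq:kuranishi} differ by $n$. Hence every irreducible component $V$ of the space of twisted maps has dimension at least $n$.

For $z\in\Pb^1$ let $e_z:V\to X$ be the evaluation at $z$. We claim that $e_1$ has finite fibres. Indeed, $f(1)=x$ implies $f(-1)=i(x)$, so Lemma \ref{lem:bb} applies. If $f$ and $f\circ\gamma$ are both twisted, then $\gamma$ commutes with $z\mapsto-z$, because $f$ is birational onto its image. Only two such automorphisms $\gamma$ fix $1$ and $-1$.

Let $V^0$ be the smooth locus of the reduced space $V$. Every holomorphic $2$-form on $V^0\times\Pb^1$ is pulled back from $V^0$. Therefore $e_z^*\eta$ does not depend on $z$. Since $e_0$ takes values in $F$, we obtain $e_1^*\eta=0$. Thus $e_1(V)$ is isotropic and $\dim V\leq n$. Dividing by the rescalings gives the claim.
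\end{proof}

We will use genus zero Gromov--Witten invariants of compact symplectic manifolds \cite{fo} and orbifolds \cite{cr}. They are unchanged under deformation of the symplectic form. If one of them is non-zero in a non-zero class, then this class is represented by a pseudo-holomorphic stable map, and so has positive area.

\begin{prop} \label{prop:gw}
Assume that one of the following conditions holds.
\begin{enumerate}[label=(\alph*)]
\item There is a twisted map of class $\ell$.
\item A component of $F$ is covered by rational curves of class $\ell$.
\item There is a map $f:\Pb^1\to F$ of class $\ell$, and every such map satisfies $H^1(f^*T_F)=0$.
\end{enumerate}
Then every class in $\sxi$ is positive on $\ell$.
\end{prop}
\begin{proof}
A path of invariant symplectic forms on $X$ induces paths of symplectic forms on the orbifold $X/i$ and on $F$. It therefore suffices to find a non-zero invariant of $X/i$ in degree $\ell/2$, or of $F$ in a class mapping to $\ell$.

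Assume (a). The twisted sector of $X/i$ has underlying space $F$. Consider genus zero orbifold stable maps of degree $\ell/2$ with two marked points, both in the twisted sector. Such a map is an equivariant map of class $\ell$ from a double cover $\widetilde C$ of the domain $C$ to $X$. Since $\ell$ is indecomposable, it is non-constant on exactly one component of $\widetilde C$. If $C$ were reducible, stability would force both marked points onto a contracted component, attached at an untwisted node. The non-contracted component of $C$ would then have a disconnected double cover, which is impossible. Hence the compact moduli space of these stable maps is $\calN$. All its points have smooth domain and no automorphisms.

Its virtual dimension is $n-1$, and its Kuranishi charts are obtained from the holomorphic maps \eqref{eq:kuranishi}. By Proposition \ref{prop:dim}, their zero loci have the expected dimension. The virtual class is therefore $\sum m_j[\calN_j]$, where $\calN_j$ runs over the irreducible components and $m_j>0$ is the local intersection multiplicity. The map $(e_0,e_\infty):\calN\to F\times F$ is finite by Lemma \ref{lem:bb}, so that
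\[\int_{[\calN]^{\mathrm{vir}}}(e_0^*h+e_\infty^*h)^{n-1}>0.\]

The other two cases follow by the argument of Koll\'ar and Ruan \cite{kollar,ruanvirtual}. Since $\ell$ is indecomposable, the space of two-pointed stable maps to $F$ of class $\ell$ is a $\Pb^1\times\Pb^1$-bundle over a compact space of irreducible rational curves. In case (c) it is unobstructed. Its evaluation map to $F\times F$ is generically finite on each component by Lemma \ref{lem:bb}, and inserting powers of $h$ gives a positive invariant.

In case (b), let $x$ be a general point of the given component of $F$. All rational curves in $F$ of class $\ell$ through $x$ are free. The two-pointed maps sending the first point to $x$ thus form a non-empty compact manifold, which is cut out transversally. The second evaluation map is generically finite on it. Inserting the point class and a power of $h$ gives a positive invariant.
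\end{proof}

\section{Moduli spaces of stable objects} \label{sec:moduli}

In this section and the next, $(X,i)$ is a suitable non-exceptional pair of \kn-type. We fix a wall divisor $\dd\in M$ which is positive on $\sik$ and whose hyperplane contains a facet of $\sik$. Let $\alpha\in\cxi$ be a point in the relative interior of this facet such that $M\cap\alpha^\perp=\Z\dd$, and let
\[H:=N\cap(\Q v+\Q\dd).\]

By Lemma \ref{lem:suitable}, the only wall divisors orthogonal to $\alpha$ are $\pm\dd$, and $\alpha$ lies in the interior of a facet of the nef cone of $X$. Hence the classes of all curves on which $\alpha$ vanishes lie on one extremal ray. Let
\[\ell\in H/\Z v\subset\Lambda/\Z v=H_2(X,\Z)\]
be the primitive generator of this ray. It is indecomposable, and it is a positive multiple of $(\dd,\cdot)$. Our goal is to apply Proposition \ref{prop:gw} to $\ell$.

\subsection{Stability conditions}
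The lattice $N$ has signature $(2,20)$, and its discriminant group has at most two generators. By \cite{nikulin} it contains a hyperbolic plane. We can therefore identify $\Lambda$ with the Mukai lattice of a projective K3 surface $S$.

Let $\calP^+\subset N_\C$ be the distinguished component of the set of vectors whose real and imaginary parts span a positive plane. Let $\calP_0^+\subset\calP^+$ be the complement of the hyperplanes orthogonal to $(-2)$-classes, and let $\Stab^\dagger(S)$ be the distinguished component of the space of stability conditions.

\begin{thm} \label{thm:stab}
\begin{enumerate}
\item The central charge defines a covering $\Stab^\dagger(S)\to\calP_0^+$. It is Galois, and its group consists of the cohomologically trivial autoequivalences preserving $\Stab^\dagger(S)$.
\item Every orientation preserving Hodge isometry of $\Lambda$ is induced by an autoequivalence preserving $\Stab^\dagger(S)$. The derived dual also preserves $\Stab^\dagger(S)$.
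\item Let $u\in N$ be primitive with $u^2\geq-2$, and let $\sigma$ be generic for $u$. Then the moduli space $\calM_\sigma(u)$ of stable objects is a point, a K3 surface or a manifold of $K3^{[m]}$-type, of dimension $2m=u^2+2$. The Mukai homomorphism identifies its second cohomology with $u^\perp$ if $u^2>0$, and with $u^\perp/\Z u$ if $u^2=0$.
\item If $Z$ is the central charge of $\sigma$, then the class in $u^\perp_\R$ dual to $\operatorname{Im}(Z/Z(u))$ is, up to a fixed sign, ample. On the boundary of the chamber of $\sigma$ this class is nef, and it vanishes exactly on the curves whose general points are S-equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
For (i) see \cite[Thm. 1.1]{bridgeland}. For the other parts see \cite{bm1} and \cite[\S 2 and \S 3]{bm2}.
\end{proof}

For small $w\in\C$, consider the central charge
\[Z_w(u):=(u,\ v+\sqrt{-1}\,\alpha-w\dd).\]
After replacing $v$ by $-v$ if necessary, it belongs to $\calP^+$. We have $Z_w(v)=d$.

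As $w$ varies in a small disc, only finitely many $u\in N$ satisfy $u^2\geq-2$ and $|Z_w(u)|\leq d$. Shrinking the disc and using Lemma \ref{lem:suitable} (i), we may assume that
\begin{equation} \label{eq:finite}
\text{each of these classes lies in $H$ or has $\operatorname{Im}Z_0(u)\neq0$.}
\end{equation}
In particular, $Z_w\in\calP_0^+$ for small $w\neq0$. We choose a continuous lift $\sigma_w\in\Stab^\dagger(S)$ for small $w\neq0$ with $\operatorname{Im}w\geq0$.

Let $u\in H$ be a primitive class with $0<(u,v)\leq d$. Mukai vectors of stable objects have square at least $-2$. So the finiteness argument above shows that, for small $w$, the only possible wall for $u$ is the real axis, and that on this wall all stable factors have classes in $H$. We will only use finitely many classes $u$, and we take the disc small enough for all of them. Fix $\sigma:=\sigma_{\sqrt{-1}\,t}$ with $t>0$ small, and write $\calM(u):=\calM_\sigma(u)$, using objects of phase close to $0$. The same objects are stable for all small $w$ with $\operatorname{Im}w>0$.

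By Theorems \ref{thm:markman} and \ref{thm:stab}, the Mukai homomorphism is, up to sign, a parallel transport Hodge isometry $H^2(X,\Z)\to H^2(\calM(v),\Z)$ which maps the K\"ahler class $\alpha-t\dd$ to a K\"ahler class. By the Global Torelli theorem \cite[Thm. 1.3]{survey}, we may identify
\[X=\calM(v).\]

\subsection{Lifting the involution}
The following argument is due to Huybrechts \cite{huybrechts} in the symplectic case.

\begin{lem} \label{lem:lift}
The involution $i$ is induced by an equivalence $\Phi$ of $D^b(S)$ with itself which preserves $\sigma$, acts on $\Lambda$ by $\varepsilon g$, and satisfies $\Phi^2\cong\id$. It is covariant if $\varepsilon=1$. If $\varepsilon=-1$, it is contravariant and changes the sign of phases.
\end{lem}
\begin{proof}
Let $Z$ be the central charge of $\sigma$. If $\varepsilon=1$, then $g$ preserves $Z$ and the orientation of positive four-dimensional subspaces. If $\varepsilon=-1$, then $-g$ reverses the orientation and maps $Z$ to $\overline Z$. By Theorem \ref{thm:stab} (ii), $\varepsilon g$ has a covariant, respectively contravariant, lift $\Phi$ preserving $\Stab^\dagger(S)$. After composing with a deck transformation, $\Phi$ fixes $\sigma$. Then $\Phi^2$ is a deck transformation with a fixed point, hence trivial.

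The induced automorphism of $X$ acts on $H^2(X,\Z)$ by $\pm i^*$, and the sign is positive because it preserves the positive cone. Automorphisms of $X$ are determined by their action on $H^2(X,\Z)$, see \cite[Thm. 4.2]{joumaah}. Hence this automorphism is $i$.
\end{proof}

\begin{lem} \label{lem:fixed}
Assume that $\varepsilon=1$. Let $u\in H$ be primitive with $u^2\geq-2$ and $0<(u,v)\leq d$. Then $\Phi$ has a fixed point on $\calM(u)$.
\end{lem}
\begin{proof}
Let $2m=u^2+2$. The invariant lattice of $g$ has rank $r+1$ and contains $u$, and we have $r\neq11$. If $m$ is even, then $\chi(\mathcal O_{\calM(u)})=m+1$ is odd, so there is no free involution. If $m=1$, then the invariant part of $u^\perp/\Z u$ has rank $r-1$, and the topological Lefschetz number is $2r-22\neq0$.

Let $m\geq3$ be odd. The trace on $H^{1,1}$ is $\tau=2r-21$. By \cite{gs}, the non-zero Hodge numbers $h^{1,q}$ are
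\[h^{1,1}=h^{1,2m-1}=21,\qquad h^{1,3}=h^{1,5}=\dots=h^{1,2m-3}=22.\]
The cohomology ring is generated by the K\"unneth components of the universal object. This is proved in \cite{generators}; the formula for the diagonal used there holds for stable complexes by \cite{mz}. We obtain an equivariant surjection of Hodge structures
\[\Lambda_\Q(-1)\longrightarrow H^4/\operatorname{Sym}^2H^2.\]
Let $\overline\eta$ generate $H^{0,2}$. Since $g$ acts by $-1$ on $\Lambda^{0,2}$, the involution acts by $-1$ on the line $H^{1,3}/\overline\eta H^{1,1}$. So its trace on $H^{1,3}$ is $-\tau-1$.

By the hard Lefschetz property of $\overline\eta$, its powers identify $H^{1,1}$ with $H^{1,2m-1}$, and $H^{1,3}$ with each of $H^{1,5},\ldots,H^{1,2m-3}$. As $\overline\eta$ is anti-invariant, the holomorphic Lefschetz number of $\Omega^1$ is
\[-\bigl(2\tau+(-\tau-1)\bigr)=22-2r\neq0.\qedhere\]
\end{proof}

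\section{Walls of the stable invariant K\"ahler cone} \label{sec:walls}

\begin{lem} \label{lem:cases}
One of the following holds.
\begin{enumerate}
\item $H=\Z v\oplus\Z\dd$ and $\dd^2=-2$.
\item There is a class $u\in H$ with $u^2=0$ and $(u,v)=1$.
\item There is a basis $v_1,v_2$ of $H$ with
\[v=v_1+v_2,\qquad v_j^2\geq-2,\qquad (v_j,v)>0,\qquad (v_1,v_2)\geq2.\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose a basis $v,u$ of $H$ such that $x:=(u,v)/d$ lies in $[0,1/2]$, and write $u^2=x^2d-c$ with $c>0$. Let $a\in H$ be as in \eqref{eq:wall}. We have $a\equiv yu$ modulo $\Z v$ for an integer $y\neq0$. The number $(a,v)/d\in[0,1/2]$ is congruent to $yx$ modulo $\Z$, so it is at most $|y|x$. Therefore
\[-2\leq a^2=\frac{(a,v)^2}{d}-y^2c\leq y^2u^2,\]
and $u^2\geq-2$. If $x=0$, we are in case (i).

Assume that $x>0$ and let $u':=v-u$. Then $u'^2\geq u^2$ and $(u,u')=x(1-x)d+c>0$. If $(u,u')\geq2$, we are in case (iii). If $(u,u')=1$, then $0<(u,v)=u^2+1$ gives $u^2\geq0$. Since $H$ is hyperbolic, we have $u^2u'^2<1$. Hence $u^2=0$, and we are in case (ii).
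\end{proof}

We treat the three cases in turn. In the first one we use the stratification by Grassmannian bundles which goes back to Markman \cite{brillnoether}.

\begin{prop} \label{prop:bn}
In case (i), condition (a) or (c) of Proposition \ref{prop:gw} holds.
\end{prop}
\begin{proof}
Let $s:=-\dd$ and $\sigma':=\sigma_w$ for a small real $w<0$. Then $Z_w(s)$ is small and positive, and the $\sigma$-phase of $s$ is less than that of $v$. Let $A$ be the $\sigma'$-stable spherical object of class $s$, and let $B_j$ be the moduli space of $\sigma'$-stable objects of class $v-js$. It is empty or smooth of dimension $2(n-j^2)$.

Since $H=\Z v\oplus\Z s$, the $\sigma'$-stable factors of an object $E\in X$ are $j$ copies of $A$ and one object $E_0\in B_j$, for some $j\geq0$. We have $\dim\Ext^1(E_0,A)=2j$. The $\sigma$-stable objects with these factors are the extensions
\[0\to A^{\oplus j}\to E\to E_0\to0\]
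defined by $j$-dimensional subspaces of $\Ext^1(E_0,A)$. They form a locally closed submanifold $X_j\subset X$, which is a $\Gr(j,2j)$-bundle over $B_j$. Lines in these Grassmannians have class $\ell$. By Theorem \ref{thm:stab} (iv), the Grassmannians are the fibres of the contraction $\pi:X\to Y$ of the ray $\R_{\geq0}\ell$. The involution descends to $Y$ and preserves each $X_j$.

For $j^2\leq n$, the same description stratifies $\calM(v-js)$ by $\Gr(k,2j+2k)$-bundles over $B_{j+k}$, of codimension $k(2j+k)$. Hence $B_j$ is dense in $\calM(v-js)$, and the closure $Y_j$ of $\pi(X_j)$ is birational to $\calM(v-js)$.

We claim that $\pi$ has an invariant fibre of positive dimension. If $n\geq3$, take $j=1$ for odd $n$ and $j=2$ for even $n$. An equivariant resolution of $Y_j$ has odd holomorphic Euler characteristic $n-j^2+1$, so the involution has a fixed point on $Y_j$. If $n=2$, then $\varepsilon=1$ and $B_1=\calM(v-s)$, and the claim follows from Lemma \ref{lem:fixed}.

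Let $\Gr(k,2k)$ be such a fibre. An automorphism of it whose square is the identity is induced by a diagonalizable linear map, or by a non-degenerate symmetric or skew form. In the first case choose an invariant flag $U_{k-1}\subset U_{k+1}$, where the index is the dimension. In the second case choose $U_{k-1}$ isotropic and put $U_{k+1}:=U_{k-1}^\perp$. The subspaces between $U_{k-1}$ and $U_{k+1}$ form an invariant line. If $i$ acts non-trivially on it, then (a) holds. Otherwise $F$ contains a curve of class $\ell$.

Any map $f:\Pb^1\to F$ of class $\ell$ is a line in a fibre $G=\Gr(j,2j)$. The restriction of $\eta$ to $X_j$ is pulled back from $B_j$, and $X_j$ has codimension $j^2=\dim G$. So $X_j$ is coisotropic, and $T_X|_G$ has a filtration with quotients $T_G$, a trivial bundle, and $\Omega_G^1$. The bundle $f^*T_G$ is the sum of $\mathcal O(2)$ and of copies of $\mathcal O(1)$ and $\mathcal O$. Hence the map
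\[H^1(f^*T_X)\longrightarrow H^1(\Omega^1_{\Pb^1})\]
defined by $\eta$ and $df$ is an isomorphism. Since $i^*\eta=-\eta$, the involution acts by $-1$ on $H^1(f^*T_X)$. Its invariant part $H^1(f^*T_F)$ vanishes, which shows (c).
\end{proof}

\begin{prop} \label{prop:hc}
In case (ii), condition (a) of Proposition \ref{prop:gw} holds.
\end{prop}
\begin{proof}
Here $H$ is unimodular and $H^2(X,\Z)=H^\perp\oplus\Z\dd$. In particular $\varepsilon=1$, and so $r\neq11$. By Lemma \ref{lem:suitable} (i), no $(-2)$-class in $N\cap H^\perp$ is orthogonal to $\alpha$. Hence $H^\perp$ is the second cohomology of a K3 surface $\Sigma$ on which $\alpha$ is K\"ahler, and $i^*$ is induced by a non-symplectic involution $j$ of $\Sigma$. By Theorem \ref{thm:markman} and the Global Torelli theorem, $(X,i)\cong(\Sigma^{[n]},j^{[n]})$, and $\ell$ is the class of a general non-trivial fibre of the Hilbert--Chow morphism.

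The Lefschetz number of $j$ is $2r-22\neq0$, so $j$ fixes a curve. Choose distinct points $x_1,\dots,x_{n-1}$ on this curve. The subschemes with cycle $2x_1+x_2+\dots+x_{n-1}$ form an invariant curve $\Pb(T_{x_1}\Sigma)$ of class $\ell$. The eigenvalues of $j$ on $T_{x_1}\Sigma$ are $1$ and $-1$, so the action on this curve is non-trivial.
\end{proof}

In case (iii), we number $v_1,v_2$ so that $v_1$ has the smaller $\sigma$-phase. We recall the following fact from \cite[\S 9]{bm2}, together with its proof.

\begin{lem} \label{lem:ext}
If $E_j\in\calM(v_j)$ for $j=1,2$, then every non-split extension $E_1\to E\to E_2$ is $\sigma$-stable.
\end{lem}
\begin{proof}
Let $w\neq0$ be small and real. The objects $E_1,E_2$ and $E$ are $\sigma_w$-semistable of phase $0$, and we can test $\sigma$-stability arbitrarily close to $\sigma_w$. If $E$ is not stable, it has a stable subobject $E'$ with class in $H$, with $0<Z_w(E')<d$, and with phase at least that of $E$. Then $\Hom(E',E_1)=0$, so $E'\to E_2$ is non-zero. Hence the phase of $E'$ lies between those of $v$ and $v_2$. Since $v,v_2$ is a basis of $H$, the class of $E'$ is $av+bv_2$ with integers $a,b\geq0$, and $Z_w(E')<d$ forces $a=0$. Thus $E'\to E_2$ is a non-zero map between stable objects of equal phase. It is an isomorphism, and the extension splits.
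\end{proof}

\begin{prop} \label{prop:ext}
In case (iii), condition (a) or (b) of Proposition \ref{prop:gw} holds.
\end{prop}
\begin{proof}
Let $P$ be the space of the extensions in Lemma \ref{lem:ext}, up to scalars. Equivalently, $P$ parametrizes the subobjects $E_1\subset E$ with $E\in X$, $E_1\in\calM(v_1)$ and $E/E_1\in\calM(v_2)$. We have morphisms
\[X\xleftarrow{\ p\ }P\xrightarrow{\ q\ }B:=\calM(v_1)\times\calM(v_2).\]
The fibres of $q$ are the projective spaces $\Pb\Ext^1(E_2,E_1)$, of dimension at least $(v_1,v_2)-1\geq1$. Over a line in such a fibre, the universal object is an extension of $E_2\boxtimes\mathcal O$ by $E_1\boxtimes\mathcal O(1)$. The class of the line in $H_2(X,\Z)=\Lambda/\Z v$ is therefore $\pm v_1$. Since $v_1$ generates $H/\Z v$, this class is $\ell$.

The functor $\Phi$ induces involutions of $P$ and $B$ for which $p$ and $q$ are equivariant. Indeed, if $\varepsilon=1$, it fixes $v_1$ and $v_2$, and it has a fixed point on $B$ by Lemma \ref{lem:fixed}. If $\varepsilon=-1$, it acts on $H$ by $v\mapsto v$ and $\dd\mapsto-\dd$. Then
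\[v_1+\Phi(v_1)=\frac{2(v_1,v)}{d}\,v\]
is an integral multiple of $v$, and $0<(v_1,v)<d$ implies $\Phi(v_1)=v_2$. In this case $\Phi$ maps $E_1\to E\to E_2$ to $\Phi E_2\to\Phi E\to\Phi E_1$, and it fixes the points $(E_1,\Phi E_1)$ of $B$.

If the involution acts non-trivially on some invariant fibre of $q$, then a line joining the two eigenspaces gives a twisted map of class $\ell$, and (a) holds. We therefore assume that it acts trivially on all invariant fibres. It suffices to show that $p(P^\Phi)$ contains a non-empty open subset of $F$. For then every point of this subset lies on the image of a pointwise fixed line, and (b) follows.

Let $e=(E_1\to E\to E_2)$ be a general point of an invariant fibre. An isomorphism between this extension and its image under $\Phi$ defines actions of $\Phi$ on $\Ext^1(E_2,E_1)$ and $\Ext^1(E_1,E_2)$. By assumption, the first action is a scalar. By Serre duality, so is the second.

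As for a Quot scheme, the morphism $p$ has relative tangent space $\Hom(E_1,E_2)$ and obstruction space $\Ext^1(E_1,E_2)$ at $e$. Choose an equivariant embedding of germs
\[(P,e)\subset(X,E)\times(\Hom(E_1,E_2),0).\]
Let $J$ be its ideal and $\mathfrak m$ the maximal ideal of the ambient germ. The minimal obstruction space $O:=(J/\mathfrak mJ)^*$ embeds naturally into $\Ext^1(E_1,E_2)$. Hence the involution acts on $O$ by a scalar.

To find this scalar, consider the first order obstruction map
\[T_EX=\Ext^1(E,E)\longrightarrow O\subset\Ext^1(E_1,E_2).\]
It is equivariant, and it is Serre dual to the natural map $\Ext^1(E_2,E_1)\to\Ext^1(E,E)$. The image of the latter map is the image under $dp$ of the tangent space to the fibre of $q$. This is non-zero because $e$ is general, and it lies in $T_EF$. As $T_EF$ is Lagrangian, the first order obstruction map is non-zero and vanishes on $T_EF$. Therefore the scalar is $-1$.

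It follows that $J$ is generated by anti-invariant functions. These vanish on the fixed locus of the ambient germ. So $P^\Phi$ contains this fixed locus, which maps onto the germ $(F,E)$.
\end{proof}

\section{Deformation equivalence} \label{sec:def}

\begin{thm} \label{thm:cone}
For every non-exceptional pair $(X,i)$ of \kn-type, we have
\[\sxi=\sik.\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:joumaah} and Lemmas \ref{lem:suitable} and \ref{lem:easy}, we can assume that $(X,i)$ is suitable, and we know that $\sik\subset\sxi\subset\cxi$. As a chamber of a locally finite arrangement, $\sik$ is cut out of $\cxi$ by the inequalities $(\dd,\cdot)>0$ belonging to its facets. For each facet, Lemma \ref{lem:cases} and Propositions \ref{prop:bn}, \ref{prop:hc} and \ref{prop:ext} show that Proposition \ref{prop:gw} applies to the corresponding class $\ell$. Hence each of these inequalities holds on $\sxi$.
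\end{proof}

To apply Theorem \ref{thm:joumaah} to a diffeomorphism, we need the following consequence of Markman's description of the embedding $H^2(X,\Z)\subset\Lambda$.

\begin{lem} \label{lem:diffeo}
Let $\varphi:X_1\to X_2$ be a diffeomorphism of manifolds of \kn-type. Then $\varphi^*$ or $-\varphi^*$ is a parallel transport operator on second cohomology.
\end{lem}
\begin{proof}
By the Fujiki relation, $\varphi^*$ preserves the Beauville--Bogomolov form up to sign. Since the signature is $(3,20)$, it is an isometry, and exactly one of $\pm\varphi^*$ preserves the orientation. It remains to show that $\varphi^*$ respects the orbits in Theorem \ref{thm:markman}. For $n\leq3$ there is only one orbit of primitive embeddings.

For $n\geq4$, the orbit is described in \cite[Thm. 9.3]{survey}. The lattice $\Lambda$ is the quotient $Q$ of $H^4(X,\Z)$ by the products of classes of degree two, and $v$ is half the image of $c_2(X)$. The embedding is a flat Hodge isometry $e:H^2(X,\Z)\to v^\perp\subset Q$, defined up to sign. The isomorphism $Q_2\to Q_1$ induced by $\varphi$ preserves $v$, since $p_1=-2c_2$.

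The Lie algebra $\mathfrak{so}(H^2(X,\Q))$ acts on $H^*(X,\Q)$, and this action depends only on the ring structure. Over $\R$ it is generated by the Weil operators of the deformations of $X$, see \cite{ll}. Hence it commutes with $e$, and $Q_\Q$ is the sum of the trivial representation $\Q v$ and the standard representation. By Schur's lemma and the primitivity of $e$, we have $\varphi^*e_2=\pm e_1\varphi^*$. Thus $Q_2\to Q_1$ is an isometry which identifies the embeddings up to sign.
\end{proof}

We denote by $\overline X$ the complex conjugate manifold. If $\omega$ is an invariant K\"ahler form of $(X,i)$, then $-\omega$ is one of $(\overline X,i)$.

\begin{thm} \label{thm:def}
Let $(X_1,i_1)$ and $(X_2,i_2)$ be non-exceptional pairs of \kn-type with invariant K\"ahler forms $\omega_1$ and $\omega_2$. The following are equivalent:
\begin{enumerate}
\item $(X_1,i_1)$ is deformation equivalent to $(X_2,i_2)$ or to $(\overline X_2,i_2)$.
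\item There is a diffeomorphism $\varphi:X_1\to X_2$ with $\varphi\circ i_1=i_2\circ\varphi$ such that $\varphi^*\omega_2$ is deformation equivalent to $\omega_1$ or to $-\omega_1$.
\end{enumerate}
\end{thm}
\begin{proof}
That (i) implies (ii) follows as in Lemma \ref{lem:easy}. Assume (ii). After replacing $X_2$ by its conjugate if necessary, $\varphi^*\omega_2$ is deformation equivalent to $\omega_1$. Then $\varphi^*$ identifies the invariant symplectic cones, and Theorem \ref{thm:cone} gives
\[\varphi^*\bigl(\widetilde{\mathcal K}_{X_2}^{i_2}\bigr)=\widetilde{\mathcal K}_{X_1}^{i_1}.\]
If $\varphi^*$ is a parallel transport operator, the two pairs are deformation equivalent by Theorem \ref{thm:joumaah}. Otherwise $-\varphi^*$ is a parallel transport operator by Lemma \ref{lem:diffeo}. A twistor family shows that the identity of $H^2(X_2,\Z)$ is a parallel transport operator from $\overline X_2$ to $X_2$. The stable invariant K\"ahler cone of $(\overline X_2,i_2)$ is $-\widetilde{\mathcal K}_{X_2}^{i_2}$. Hence Theorem \ref{thm:joumaah}, applied to $-\varphi^*$, shows that $(X_1,i_1)$ is deformation equivalent to $(\overline X_2,i_2)$.
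\end{proof}

\begin{rem}
The assumption that the pair is non-exceptional was only used to find fixed points, in Lemma \ref{lem:fixed} and Proposition \ref{prop:hc}. For an exceptional pair, the proof still detects every facet for which the involutions occurring there are not free.
\end{rem}

\begin{exm}
Let $\Sigma$ be a double plane branched over a smooth sextic, with covering involution $j$. The natural involution $j^{[2]}$ of $\Sigma^{[2]}$ fixes the plane $\Sigma/j$, and it remains biregular on the Mukai flop $X'$ in this plane \cite{ow}. The two involutions have the same lattice type, with invariant lattice $\langle2\rangle\oplus\langle-2\rangle$, but their stable invariant K\"ahler cones are not isometric \cite[Example 9.12]{joumaah}.

The cone of $j^{[2]}$ has two facets. The Hilbert--Chow facet is detected by the twisted curves $\Pb(T_x\Sigma)$, where $x$ runs over the ramification curve. The other facet is detected by the lines in the fixed plane. The K\"ahler forms of $\Sigma^{[2]}$ and $X'$ define deformation equivalent symplectic manifolds. By Theorem \ref{thm:cone}, no such equivalence is compatible with the involutions.
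\end{exm}

\end{document}
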